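\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AGammaL}{\mathrm{A\Gamma L}}

\begin{document}

\title[$(-2)$-monomorphic Steiner triple systems]{All $(-2)$-monomorphic Steiner triple systems are $2$-set-transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypergraph is $(-2)$-monomorphic if deleting two points always leaves the same hypergraph up to isomorphism.
For a Steiner system, this says that the associated Boolean function has a unique identification minor.
Bouaziz, Couceiro, and Pouzet asked whether every $(-2)$-monomorphic Steiner triple system is $2$-set-transitive.
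We prove that it is, for all orders.
Hence these systems are exactly the projective, affine, and Netto triple systems.
We also show that a sufficiently large $(-k)$-monomorphic structure of bounded arity, where $k \ge 2$, is $(k+1)$-monomorphic or $k$-set-transitive.
This extends the first result to all but finitely many $3$-uniform hypergraphs and Steiner systems.
It does not extend to all $2$-designs, as we show by an example on $31$ points.
\end{abstract}

\maketitle

\section{Introduction}

Identifying variables is a basic way of obtaining new functions from old ones.
It gives rise to the minor order, whose down-sets are the classes of Boolean functions that can be defined by functional equations~\cite{EFHH00,Pip02}.
For a sufficiently symmetric function it does not matter which two variables we identify.
The converse is much less clear, since it asks us to produce global symmetries from isomorphisms between proper parts.
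Problems of this kind belong to Fra\"iss\'e's theory of monomorphic relations~\cite{Fra00}.

A \emph{structure of arity at most $r$} is a finite set $V$ of \emph{points} with a family of relations, each of arity at most $r$.
We regard hypergraphs as structures with symmetric relations.
For a structure $R$ and $X \subseteq V$, we write $R[X]$ for the substructure induced on $X$, and $R - X$ for $R[V \setminus X]$.
We say $R$ is \emph{$k$-monomorphic} if all $R[X]$ with $|X| = k$ are isomorphic, and \emph{$(-k)$-monomorphic} if all $R - X$ with $|X| = k$ are isomorphic.
It is \emph{$k$-set-transitive} if $\Aut R$ is transitive on the $k$-subsets of $V$.
Clearly a $k$-set-transitive structure is $(-k)$-monomorphic.
A \emph{pair} is a $2$-subset.
A \emph{$2$-$(v,s,\lambda)$ design} is an $s$-uniform hypergraph on $v$ points in which every pair lies in exactly $\lambda$ edges.
For $\lambda = 1$ and $v \ge s \ge 3$ it is a \emph{Steiner system} of \emph{order} $v$, and for $s = 3$ such a system is a \emph{Steiner triple system}.

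An \emph{identification minor} of an $n$-ary function is the $(n-1)$-ary function obtained by merging two variables.
A function has a \emph{unique identification minor} if any two of these agree up to a permutation of variables.
Every Boolean function has the form
\[
f_H := \sum_{E \in H} \prod_{i \in E} x_i \qquad \text{over } \F_2
\]
for a unique hypergraph $H$.
In~\cite[Problem~2(ii)]{BCP10} Bouaziz, Couceiro, and Pouzet asked for which $H$ the function $f_H$ has a unique identification minor.
They settled the case of graphs and reduced the case of Steiner systems to $(-2)$-monomorphy.
In~\cite[Problem~3]{BCP10} they asked whether a Steiner triple system is $(-2)$-monomorphic only if it is $2$-set-transitive.
Lehtonen~\cite{Leh16,Leh17} posed the first problem for functions on arbitrary sets and found two classes of examples that need not be $2$-set-transitive.

For tournaments the corresponding question was answered by Jean~\cite{Jea69}; see also Pouzet~\cite{Pou78}.
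A tournament on at least $5$ points is $(-2)$-monomorphic if and only if it is a linear order or $2$-set-transitive.
Results of Frasnay~\cite{Fra65} and Pouzet~\cite{Pou76} show that large $(-k)$-monomorphic structures are definable without quantifiers from a linear order, provided that $k$ is large compared with the arity.
This says nothing about $k = 2$ in arity $3$.
There, the two-point deletions of a triple system determine it only up to cycle switching, an operation studied in~\cite{GGM99,EG24}.
We are not aware of earlier progress on~\cite[Problem~3]{BCP10}.

Our work concerns three questions.
\begin{itemize}
\item Is every $(-2)$-monomorphic Steiner triple system $2$-set-transitive?
\item Does Jean's theorem have an analogue in higher arity, for instance for $3$-uniform hypergraphs or for Steiner systems with larger edges?
\item Is every $(-2)$-monomorphic $2$-design $2$-set-transitive?
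\end{itemize}

\section{Results}

The link between identification minors and deletions is the following.
A function is \emph{join-irreducible} if its class has a unique lower cover in the minor order.

\begin{lma}[{\cite[Section~3.3]{BCP10}}]\label{lma:bcp}
For a Steiner system $H$ the following are equivalent:
\begin{enumerate}
\item $f_H$ is join-irreducible.
\item $f_H$ has a unique identification minor.
\item $H$ is $(-2)$-monomorphic.
\end{enumerate}
\end{lma}

Our main theorem solves~\cite[Problem~3]{BCP10}.
Its proof uses neither a computer nor any classification of groups.

\begin{thm}\label{thm:sts}
A Steiner triple system is $(-2)$-monomorphic if and only if it is $2$-set-transitive.
\end{thm}

Let $q \equiv 7 \pmod{12}$ be a prime power.
The \emph{Netto triple system} on $\F_q$ consists of the images of the set of cube roots of unity under the maps $x \mapsto a^2x + b$ with $a \ne 0$.

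\begin{thm}[{\cite{KS84,Hal85,DDST86}}]\label{thm:list}
The $2$-set-transitive Steiner triple systems are the projective spaces over $\F_2$, the affine spaces over $\F_3$, and the Netto triple systems.
\end{thm}

Combining Lemma~\ref{lma:bcp} with Theorems~\ref{thm:sts} and~\ref{thm:list} gives an explicit list.

\begin{cor}
For a Steiner triple system $H$, the Boolean function $f_H$ is join-irreducible if and only if $H$ is a projective space over $\F_2$, an affine space over $\F_3$, or a Netto triple system.
\end{cor}

For large structures no assumption of Steiner type is needed.

\begin{thm}\label{thm:general}
For all $k \ge 2$ and $r \ge 1$ there exists $n_0(k,r)$ such that every $(-k)$-monomorphic structure of arity at most $r$ on at least $n_0(k,r)$ points is $(k+1)$-monomorphic or $k$-set-transitive.
\end{thm}

\noindent
A $3$-monomorphic tournament on at least $4$ points is a linear order.
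So the case $k = r = 2$ contains Jean's theorem for large tournaments.
A $(k+1)$-monomorphic $(k+1)$-uniform hypergraph is empty or complete.
So a large $(k+1)$-uniform hypergraph is $(-k)$-monomorphic if and only if it is $k$-set-transitive.
For Boolean functions we obtain the following.

\begin{thm}\label{thm:cubic}
Let $H$ be a Steiner system or a $3$-uniform hypergraph on at least $n_0(2,3)$ points.
Then the following are equivalent:
\begin{enumerate}
\item\label{it:minor} $f_H$ has a unique identification minor.
\item\label{it:mono} $H$ is $(-2)$-monomorphic.
\item\label{it:trans} $H$ is $2$-set-transitive.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:sts} fails for general $2$-designs.

\begin{thm}\label{thm:example}
There is a $2$-$(31,4,56)$ design that is $(-2)$-monomorphic but not $2$-set-transitive.
\end{thm}

Thus the first question has a positive answer and the third a negative one, while Theorems~\ref{thm:general} and~\ref{thm:cubic} answer the second for large structures.
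Our results leave open finitely many Steiner systems with edges of size at least $4$, as well as~\cite[Problem~2(ii)]{BCP10} for arbitrary hypergraphs.

Theorems~\ref{thm:sts} and~\ref{thm:general} are proved by the same strategy.
If $R$ is $(-2)$-monomorphic but not $2$-set-transitive, then any two points can be removed and reattached in an essentially different way without changing the isomorphism type.
This produces many labelled copies of $R$ with a large common part.
However, the common part has too few embeddings into $R$ to account for them.
A comparison of this sort also underlies M\"uller's theorem on edge reconstruction~\cite{Mul77}.
We bound the number of embeddings by generating sets, as in Miller~\cite{Mil78}, and by random distinguishing sets, as in Babai~\cite{Bab81}.

\section{Proofs}

For a structure $R$ on $V$ and a permutation $g$ of $V$, the image $gR$ is called a \emph{copy} of $R$.
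Each copy arises from exactly $|\Aut R|$ permutations.
We begin with a standard form of Kelly's counting lemma.

\begin{lma}[{cf.~\cite{Kel57,Pou76}}]\label{lma:kelly}
Let $R$ be a $(-k)$-monomorphic structure on $n$ points, let $s \le n-k$, and let $j \le k$.
To each $s$-set $X$ assign a number $\omega(X)$ that depends only on the isomorphism type of $R[X]$.
Then $\sum_{X \supseteq J} \omega(X)$ is the same for all $j$-sets $J$.
\end{lma}

\begin{proof}
Let $\sigma(J)$ be the sum of $\omega(X)$ over all $s$-sets $X$ disjoint from $J$.
By assumption $\sigma$ is constant on $k$-sets.
For $|J| = i \le k$ we have
\[
\sum_{I \supseteq J,\ |I| = k} \sigma(I) = \binom{n-s-i}{k-i} \sigma(J),
\]
and the binomial coefficient is nonzero.
So $\sigma(J)$ depends only on $|J|$.
The claim follows by inclusion and exclusion.
\end{proof}

Let $H$ be a Steiner triple system of order $v \ge 7$ on $V$, identified with its set of triples.
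Put
\[
m := v-3, \qquad N := \binom{v}{2}, \qquad G := \Aut H.
\]
For distinct $x,y \in V$ let $x \circ y$ be the third point of the triple through $x$ and $y$.
A \emph{subsystem} is a subset closed under $\circ$.
If a subsystem of order $s$ is properly contained in one of order $s'$, then $s' \ge 2s+1$.

For a pair $I = \{x,y\}$ let $M_I := V \setminus \{x,y,x \circ y\}$.
The \emph{cycle graph} $C_I$ on $M_I$ has the \emph{$x$-edges} $\{a, a \circ x\}$ and the \emph{$y$-edges} $\{a, a \circ y\}$.
It is a disjoint union of alternating cycles of even length at least $4$.
We identify each cycle with its set of vertices.
For a union $U$ of cycles, the \emph{switch} $H^{I,U}$ is obtained from $H$ by exchanging $x$ and $y$ in all triples $\{x,a,b\}$ and $\{y,a,b\}$ with $a,b \in U$.

\begin{lma}\label{lma:switch}
\leavevmode
\begin{enumerate}
\item\label{it:completions}
The map $U \mapsto H^{I,U}$ is a bijection from the unions of cycles of $C_I$ to the Steiner triple systems $H'$ on $V$ with $H' - I = H - I$.
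\item\label{it:three}
A system $H' \ne H$ has the form $H^{I,U}$ for at most three pairs $I$.
\end{enumerate}
\end{lma}

\begin{proof}
(\ref{it:completions})
The pairs in $V \setminus I$ that are not covered by $H - I$ are precisely the edges of $C_I$.
None of them contains $x \circ y$, so $H'$ contains the triple $\{x,y,x \circ y\}$.
The remaining triples of $H'$ that meet $I$ correspond to a proper colouring of the edges of $C_I$ by $x$ and $y$.
Each cycle has exactly two such colourings.

(\ref{it:three})
If $H' = H^{I,U}$, then $H \setminus H'$ consists of $|U|$ triples.
Each point of $I$ lies in $|U|/2$ of them, each point of $U$ in two, and every other point in none.
So $H'$ determines $I$ if $|U| > 4$.
If $|U| = 4$, then the four triples involve six points and leave exactly three pairs of these points uncovered.
One of the three is $I$.
\end{proof}

From now until the end of the proof of Theorem~\ref{thm:sts}, assume that $H$ is $(-2)$-monomorphic.
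Since $C_I$ consists of the pairs not covered by $H-I$, all cycle graphs have the same cycle lengths
\[
\ell_1 \ge \dotsb \ge \ell_t \ge 4, \qquad \ell_1 + \dotsb + \ell_t = m.
\]
A union $U$ of cycles of $C_I$ is \emph{admissible for $I$} if $H^{I,U} \cong H$.
Two points of $M_I$ are \emph{separated at $I$} if some admissible set contains exactly one of them.
Not being separated is an equivalence relation on $M_I$.
Its classes, the \emph{classes at $I$}, are unions of cycles.

\begin{lma}\label{lma:c}
There is an integer $c \ge N/|G|$ such that for every pair $I$ the admissible sets form $c$ complementary pairs in $M_I$.
The multiset of the sizes of the classes at $I$ does not depend on $I$.
If $c = 1$, then $H$ is $2$-set-transitive.
\end{lma}

\begin{proof}
Let $\alpha := |\Aut(H-I)|$, which does not depend on $I$.
A permutation $g$ satisfies $gH - I = H - I$ if and only if it restricts to an isomorphism from $H - g^{-1}(I)$ to $H - I$.
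Hence there are $2\alpha N$ such permutations.
By Lemma~\ref{lma:switch} there are $2\alpha N/|G|$ admissible sets.
The transposition $\tau$ of the two points of $I$ maps $H^{I,U}$ to $H^{I,M_I \setminus U}$.
So the first claim holds with $c := \alpha N/|G|$.

Let $J$ be another pair.
Choose $g$ with $g(J) = I$ and $gH - I = H - I$.
Then $gH = H^{I,U_0}$ for an admissible $U_0$.
Now $g$ maps the admissible sets for $J$ onto the sets $U \mathbin{\triangle} U_0$ with $U$ admissible for $I$.
Since $\emptyset$ and $U_0$ are admissible, these sets separate the same points as the admissible sets for $I$.
So $g$ maps the classes at $J$ onto the classes at $I$.
If $c = 1$, then $U_0 \in \{\emptyset, M_I\}$, and $g$ or $\tau g$ is an automorphism that maps $J$ to $I$.
\end{proof}

A \emph{chord} of a cycle graph is a pair of nonadjacent vertices that lie on the same cycle at odd distance.
A cycle of length $\ell$ has $\ell(\ell-4)/4$ chords, and each of its vertices lies in $(\ell-4)/2$ of them.

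\begin{lma}\label{lma:chord}
If $u$ and $w$ are separated at $I$, then $I$ is a chord of $C_{\{u,w\}}$.
\end{lma}

\begin{proof}
Let $I = \{x,y\}$ and let $U$ be admissible with $u \in U$ and $w \in M_I \setminus U$.
Since $u$ and $w$ lie on different cycles of $C_I$, we have $u \circ w \notin I$.
So $x$ and $y$ are vertices of $C_{\{u,w\}}$.
They are not adjacent, because $x \circ y \notin \{u,w\}$.

Let $x' := u \circ x$ and $y' := u \circ y$.
Passing to $H^{I,U}$ changes no triple through $w$.
Its only effect on $C_{\{u,w\}}$ is to replace the $u$-edges $xx'$ and $yy'$ by $xy'$ and $yx'$.
If $x$ and $y$ lie on different cycles, these two cycles merge.
If they lie on one cycle at even distance, then this cycle has the form $x,x',\dotsc,y,y',\dotsc$ and splits in two.
Both cases are impossible, since every cycle graph of $H^{I,U} \cong H$ has exactly $t$ cycles.
\end{proof}

Suppose that $c \ge 2$.
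Then there are at least two classes at each pair $I$.
Let $W_I$ be a largest one, and put
\[
Q_I := M_I \setminus W_I, \qquad h := |W_I|, \qquad q := |Q_I| = m - h.
\]
By Lemma~\ref{lma:c} the numbers $h$ and $q$ do not depend on $I$.
Note that $q$ is even and $q \ge 4$.
We call $H^{I,U}$ a \emph{small switch at $I$} if $U$ is admissible and $\emptyset \ne U \subseteq Q_I$.
There are $c-1$ small switches at each pair $I$.
They are copies of $H$, and they differ from $H$ only in triples inside $I \cup Q_I$.

\begin{lma}\label{lma:sizes}
If $c \ge 2$, then $h \ge \frac72 q + 6$ and $\ell_1 > q$.
\end{lma}

\begin{proof}
Let $h_1,h_2,\dotsc$ be the sizes of the classes at a pair.
Count the $(I,J)$ such that the two points of $J$ are separated at $I$.
Lemma~\ref{lma:chord} and division by $N$ yield
\begin{equation}\label{eq:chords}
hq \le \frac12 \Bigl( m^2 - \sum_j h_j^2 \Bigr) \le \sum_i \frac{\ell_i(\ell_i-4)}{4} \le \frac14 \sum_j h_j^2 - m.
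\end{equation}
The last inequality holds because classes are unions of cycles.
Thus $3\sum_j h_j^2 \ge 2m^2 + 4m$.
From $\sum_j h_j^2 \le hm$ we get $h > 2m/3$, that is, $h > 2q$.
From $\sum_j h_j^2 \le h^2 + q^2$ we get $\psi(h) \ge 0$, where
\[
\psi(x) := x^2 - (4q+4)x + q^2 - 4q.
\]
The function $\psi$ is convex, $\psi(2q) < 0$, and $\psi(\frac72 q + 6) = 12 - \frac34 q^2 \le 0$.
Hence $h \ge \frac72 q + 6$.
Finally~\eqref{eq:chords} gives $hq \le m(\ell_1-4)/4$, and so $\ell_1 - 4 \ge 4hq/m > q$.
\end{proof}

Let $m_\ell$ denote the number of vertices of a cycle graph that lie on cycles of length $\ell$.

\begin{lma}\label{lma:frame}
Let $P$ be a pair and $Z$ a cycle of $C_P$ of length $\ell$.
There is a set $T \subseteq H$, consisting of all triples that meet $P$ and at most $t-1$ further triples, with the following properties:
\begin{enumerate}
\item\label{it:frame1}
At most $v^{\log_2(v+1)}$ copies of $H$ contain $T$.
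\item\label{it:frame2}
If no proper subsystem contains $P \cup Z$, then at most $2cm_\ell$ copies of $H$ contain $T$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $P = \{p,p'\}$, and let $T$ initially consist of the triples that meet $P$.
Mark $p$, $p'$, and one point of $Z$, and put $D := \{p,p',p \circ p'\} \cup Z$.
As long as $D \ne V$, we add a cycle of $C_P$ to $D$ as follows.
If there are $a,b \in D$ with $a \circ b \notin D$, add the triple $\{a,b,a \circ b\}$ to $T$ and the cycle through $a \circ b$ to $D$.
Otherwise $D$ is a subsystem.
In that case mark a point outside $D$ and add its cycle to $D$.
The process ends after $t-1$ steps.

Let $g$ be a permutation with $gT \subseteq H$.
The values $g(p)$ and $g(p')$ determine $g(p \circ p')$.
Together with the value at one vertex of a cycle of $C_P$, they determine $g$ on that cycle.
Moreover $g(a \circ b) = g(a) \circ g(b)$ for each added triple.
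So $g$ is determined by its values at the marked points.
The copies of $H$ that contain $T$ are the systems $g^{-1}H$ for such $g$, and each arises from $|G|$ of them.

Suppose $e+3$ points are marked.
Then there is a chain of $e+1$ subsystems of order at least $7$, counting $V$.
Hence $v+1 \ge 2^{e+3}$, which proves~(\ref{it:frame1}).
In the situation of~(\ref{it:frame2}) we have $e = 0$.
There are $2N$ choices for $(g(p),g(p'))$.
Since $g(Z)$ is a cycle of $C_{g(P)}$ of length $\ell$, there are at most $m_\ell$ choices for the image of the third marked point.
So the number of copies is at most $2Nm_\ell/|G| \le 2cm_\ell$.
\end{proof}

\begin{lma}\label{lma:subsystems}
If $c \ge 2$, then $H$ has no proper subsystem of order at least $q+2$.
\end{lma}

\begin{proof}
Suppose otherwise, and let $s < v$ be the least order of such a subsystem.
Then $7 \le s \le v-2$.
We call the subsystems of order $s$ \emph{lines}.
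By Lemma~\ref{lma:kelly} every pair lies in the same number $\lambda \ge 1$ of lines.
We claim that
\begin{equation}\label{eq:lines}
\text{every pair $I$ lies in exactly one line, and this line contains $Q_I$.}
\end{equation}
Let $I = \{x,y\}$, let $u \in Q_I$, and let $L$ be a line through $x$ and $u$.
Since $s \ge q+2$, there is a point $w \in L$ outside $Q_I \cup \{x\}$.
If $w \in \{y, x \circ y\}$, then $y \in L$.
Otherwise $w \in W_I$.
Then by Lemma~\ref{lma:chord} the point $y$ lies on the cycle of $C_{\{u,w\}}$ through $x$, and again $y \in L$.
So the $\lambda$ lines through $x$ and $u$ are precisely the $\lambda$ lines through $I$.
As $u$ was arbitrary, the intersection of the lines through $I$ is a subsystem that contains $I \cup Q_I$.
By the minimality of $s$ it has order $s$.
This proves~\eqref{eq:lines}, which then holds in every copy of $H$ as well.

Each point lies on $(v-1)/(s-1) \le v/6$ lines.
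A point outside a given line is joined to it by $s$ lines.
Hence $v - 1 \ge s(s-1) \ge 42$, and the number of lines is $v(v-1)/(s(s-1)) \ge v$.
Choose $T$ as in Lemma~\ref{lma:frame}, for any $P$ and $Z$.
At most $v/3$ lines meet $P$, and $t - 1 \le v/4$.
So at least $5v/12$ lines contain no triple of $T$.

We process these lines one at a time, starting with $H$.
Suppose the current copy $H'$ has the same lines as $H$, and let $L$ be the next line.
We either keep $H'$ or replace it by a small switch of $H'$ at a pair in $L$.
By Lemma~\ref{lma:switch}(\ref{it:three}) there are at least $1 + \binom{s}{2}/3 \ge 8$ different outcomes.
By~\eqref{eq:lines} they differ from $H'$ only in triples inside $L$.
So all lines of $H'$ remain subsystems.
An outcome is a copy of $H$ and therefore has no further lines.

Every triple lies in only one line.
Thus different sequences of outcomes lead to different copies of $H$, and all of them contain $T$.
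Lemma~\ref{lma:frame}(\ref{it:frame1}) yields $8^{5v/12} \le v^{\log_2(v+1)}$, and so $5v/4 \le (\log_2(v+1))^2$.
This is false for $v \ge 43$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sts}]
One direction is clear, and so is the case of order $3$.
Let $H$ be $(-2)$-monomorphic of order $v \ge 7$.
By Lemma~\ref{lma:c} it suffices to show $c = 1$.
Suppose $c \ge 2$.
Lemma~\ref{lma:sizes} gives
\begin{equation}\label{eq:mh}
h \ge 20, \qquad m \le \frac{9h-12}{7}.
\end{equation}

For each pair $I$ there are $h+1$ points outside $I \cup Q_I$.
By averaging, there is a pair $P$ such that
\begin{equation}\label{eq:P}
\text{$P \cap (I \cup Q_I) = \emptyset$ for at least $\tbinom{h+1}{2}$ pairs $I$.}
\end{equation}
Next we choose a cycle $Z$ of $C_P$, of length $\ell$ say.
If $q \le 6$, then $Q_P$ is a single cycle of length $q$.
Since $\ell_1 > q$, we can take $\ell \in \{q,\ell_1\}$ with $m_\ell \le m/2$.
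If $q \ge 8$, take $\ell = \ell_1$.
All cycles of this length lie in $W_P$, so $m_\ell \le h$.
In both cases $|P \cup Z| \ge q+2$.
By Lemma~\ref{lma:subsystems} no proper subsystem contains $P \cup Z$.
Let $T$ be as in Lemma~\ref{lma:frame}.

We say a pair $I$ \emph{endangers} a triple of $H$ if this triple is missing from some small switch at $I$.
We claim that
\begin{equation}\label{eq:danger}
\text{each triple is endangered by at most $\frac{3m(\ell_1-4)}{2h}$ pairs.}
\end{equation}
If $I$ endangers a triple, then one point of the triple lies in $I$ and the other two lie in $Q_I$.
Fix a point $x$ of the triple and a second point $a$ of it.
Let $Y$ be the set of all $y \ne x$ with $a \in Q_{\{x,y\}}$.
For $y \in Y$ and $w \in W_{\{x,y\}}$, the pair $\{x,y\}$ is a chord of $C_{\{a,w\}}$ by Lemma~\ref{lma:chord}.
There are $m$ points $w$ for which $x$ is a vertex of $C_{\{a,w\}}$.
For each of them, $x$ lies in at most $(\ell_1-4)/2$ chords.
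Hence $|Y|h \le m(\ell_1-4)/2$.
Summing over the three choices of $x$ proves~\eqref{eq:danger}.

At most $t - 1 \le (m-\ell_1)/4$ triples of $T$ avoid $P$.
By~\eqref{eq:danger} and~\eqref{eq:mh} the number of pairs that endanger one of them is at most
\[
\frac{3m(\ell_1-4)(m-\ell_1)}{8h}
\le \frac{3m(m-4)^2}{32h}
\le \frac{3}{32}\Bigl(\frac97\Bigr)^3 (h-4)^2
< \frac{(h-4)^2}{5}.
\]
The pairs in~\eqref{eq:P} endanger no triple that meets $P$.
So the number $A$ of pairs that endanger no triple of $T$ satisfies
\begin{equation}\label{eq:A}
A \ge \binom{h+1}{2} - \frac{(h-4)^2}{5} = \frac{3h^2+21h-32}{10}.
\end{equation}
By Lemma~\ref{lma:switch} the small switches at these pairs give at least $(c-1)A/3$ copies of $H$ that contain $T$ and differ from $H$.
Now Lemma~\ref{lma:frame}(\ref{it:frame2}) yields $(c-1)A/3 < 2cm_\ell \le 4(c-1)m_\ell$.
Thus
\begin{equation}\label{eq:final}
A < 12 m_\ell.
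\end{equation}

Case~1, $q \le 6$.
Then $12m_\ell \le 6m \le (54h-72)/7$.
From~\eqref{eq:A} and~\eqref{eq:final} we obtain $21h^2 - 393h + 496 < 0$.
This contradicts $h \ge 20$.

Case~2, $q \ge 8$.
Then $m_\ell \le h$, and $h \ge 34$ by Lemma~\ref{lma:sizes}.
From~\eqref{eq:A} and~\eqref{eq:final} we obtain $3h(h-33) < 32$, again a contradiction.
Hence $c = 1$.
\end{proof}

The notation introduced for triple systems is not used in the remaining proofs.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $R$ be a $(-k)$-monomorphic structure of arity at most $r$ on an $n$-set $V$.
Suppose that $R$ is neither $(k+1)$-monomorphic nor $k$-set-transitive, and that $n$ is large in terms of $k$ and $r$.

Fix an isomorphism type that is induced on at least one and at most half of the $(k+1)$-subsets of $V$.
In any copy of $R$, call the $(k+1)$-sets of this type \emph{edges}.
By Lemma~\ref{lma:kelly} every $k$-set lies in the same number $\lambda$ of edges, and $1 \le \lambda \le (n-k)/2$.
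So every point lies in the same number $d > 0$ of edges, and every pair in $dk/(n-1)$ edges.
The \emph{link} $L(u)$ of a point $u$ is the family of all $k$-sets $X$ such that $X \cup \{u\}$ is an edge.
We claim that there is $\mu < d/2$ such that
\begin{equation}\label{eq:mu}
|L(u) \cap L(w)| = \mu \quad \text{for all } u \ne w.
\end{equation}
Count the unordered pairs of edges $A,B$ with $|A \cap B| = k$ and $u,w \in A \cup B$.
By Lemma~\ref{lma:kelly} with $s = k+2$, their number does not depend on $u$ and $w$.
Among them, $\binom{n-2}{k-2}\binom{\lambda}{2}$ have both $u$ and $w$ in $A \cap B$, and $2(\lambda-1)dk/(n-1)$ have exactly one of $u,w$ in $A \cap B$.
The rest correspond to the members of $L(u) \cap L(w)$.
So this intersection has a constant size $\mu$.
Summing over $w$ gives $(n-1)\mu = d(\lambda-1)$, and~\eqref{eq:mu} follows.

Put
\[
K := k!\,r + 1, \qquad t := \Bigl\lfloor \frac{n}{4k^3K} \Bigr\rfloor.
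\]
Fix $Kt$ pairwise disjoint $k$-subsets of $V$, called \emph{cells}.
Let $S$ be their union and $F := V \setminus S$.
Since $|S| \le n/(4k^2)$, in every copy of $R$
\begin{equation}\label{eq:loss}
\text{any set of $|S|$ points meets at most $d/(3k)$ members of a given link.}
\end{equation}
We derive a contradiction by counting the embeddings of $R[F]$ into $R$, that is, the isomorphisms from $R[F]$ onto induced substructures of $R$.

Consider any copy of $R$.
For $u \in S$, let $\chi(u)$ be the characteristic vector of $L(u)$, restricted to the $k$-subsets of $F$.
For a cell $I$, let $\sigma_I := \sum_{u \in I} \chi(u)$.
By~\eqref{eq:mu} and~\eqref{eq:loss}, for distinct $u,w \in S$ the standard inner product satisfies
\[
\langle \chi(u),\chi(u) \rangle \ge d - \frac{d}{3k}, \qquad
\mu - \frac{d}{3k} \le \langle \chi(u),\chi(w) \rangle \le \mu.
\]
Since $d - \mu > d/2$, it follows that
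\begin{equation}\label{eq:cells}
\chi(u) \ne \chi(w), \qquad \text{and} \qquad u \in I \iff \langle \chi(u),\sigma_I \rangle > k\mu.
\end{equation}

By a \emph{modification at a cell $I$} we mean the passage from a copy $R'$ to a copy $R''$ with $R'' - I = R' - I$.
It does not change $\chi(u)$ for $u \in S \setminus I$.
It does not change $\sigma_I$ either, since $\lambda - \sigma_I(X)$ is the number of edges that contain $X$ and avoid $I$.
Thus
\begin{equation}\label{eq:sums}
\text{modifications preserve $\sigma_J$ for every cell $J$.}
\end{equation}
Next we claim that for every copy $R'$ and every cell $I$ there is a modification $R''$ at $I$ such that
\begin{equation}\label{eq:new}
\text{$R'' \ne \pi R'$ for all permutations $\pi$ that fix $V \setminus I$ pointwise.}
\end{equation}
Pick a $k$-set $J$ outside the orbit of $I$ under $\Aut R'$.
Extend an isomorphism from $R' - J$ to $R' - I$ to a permutation $g$ of $V$, and let $R'' := gR'$.
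If $R'' = \pi R'$, then $\pi^{-1}g$ is an automorphism of $R'$ that maps $J$ to $I$.
This proves~\eqref{eq:new}.

We build a binary tree of depth $t$.
Each node carries a copy of $R$ and a set of \emph{available} cells.
The root carries $R$ and all cells.
At a node of depth less than $t$ with copy $R'$, choose an available cell $I$ and a modification $R''$ as in~\eqref{eq:new}.
For each of the $k!$ permutations $\pi$ in~\eqref{eq:new}, choose a \emph{witness}, that is, a tuple on which some relation of $R''$ differs from that of $\pi R'$.
The two children carry $R'$ and $R''$.
In both of them, $I$ and all cells that contain an entry of a witness cease to be available.
At most $K$ cells are lost in each step, so the construction can be completed.
We claim that
\begin{equation}\label{eq:leaves}
\begin{aligned}
&\text{if $R_1$ and $R_2$ are the copies at two different leaves, then no}\\
&\text{permutation that fixes $F$ pointwise maps $R_1$ to $R_2$.}
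\end{aligned}
\end{equation}
Suppose $\pi$ is such a permutation.
Let $R'$, $R''$, and $I$ belong to the last common ancestor of the two leaves.
By symmetry we can assume that $R_1$ descends from the child carrying $R'$, and $R_2$ from the child carrying $R''$.
Write $\chi_1,\chi_2$ for the vectors in $R_1,R_2$.
Then $\chi_2(\pi u) = \chi_1(u)$ for $u \in S$.
By~\eqref{eq:cells} and~\eqref{eq:sums}, $\pi$ maps every cell to itself.
Let $J \ne I$ be a cell that is not available at the two children.
No modification at $J$ occurs below the common ancestor, so $\chi_1(u) = \chi_2(u)$ for $u \in J$.
By~\eqref{eq:cells}, $\pi$ fixes $J$ pointwise.

Let $\pi_0$ agree with $\pi$ on $I$ and fix all other points, and let $a$ be the witness for $\pi_0$.
The entries of $a$ lie in $F$ or in cells that are not available at the two children.
Hence $\pi^{-1}a = \pi_0^{-1}a$, and no later modification affects the relations on $a$ or on $\pi_0^{-1}a$.
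So for each relation
\[
a \in R'' \iff a \in R_2 \iff \pi^{-1}a \in R_1 \iff \pi_0^{-1}a \in R' \iff a \in \pi_0R'.
\]
This contradicts the choice of $a$, and~\eqref{eq:leaves} is proved.

Each leaf carries a copy $gR$ that agrees with $R$ on $F$.
So the restriction of $g^{-1}$ to $F$ embeds $R[F]$ into $R$.
If $g_1R$ and $g_2R$ give the same embedding, then $g_2g_1^{-1}$ fixes $F$ pointwise and maps $g_1R$ to $g_2R$.
By~\eqref{eq:leaves}
\begin{equation}\label{eq:lower}
\text{there are at least $2^t$ embeddings of $R[F]$ into $R$.}
\end{equation}

For the upper bound we work with the links of $R$.
A $k$-set $X$ \emph{distinguishes} an ordered pair $(u,w)$ of distinct points if $X \in L(u) \setminus L(w)$ and $w \notin X$.
Let $\varphi$ be an embedding.
By~\eqref{eq:mu} and~\eqref{eq:loss} the number of subsets of $\varphi(F)$ that distinguish $(u,w)$ is at least
\[
d - \mu - \frac{d}{3k} - \frac{dk}{n-1} \ge \frac d4.
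\]
Each of them meets at most $dk^2/(n-1)$ members of $L(u)$.
So we can select at least $(n-1)/(4k^2)$ pairwise disjoint ones.

We say $P \subseteq F$ \emph{resolves} $\varphi$ if every $(u,w)$ is distinguished by a subset of $\varphi(P)$.
Choose $P$ at random, including each point of $F$ independently with probability $p := n^{-1/(2k)}$.
The probability that $P$ does not resolve $\varphi$ is at most
\[
n^2 \exp\Bigl( -\frac{p^k(n-1)}{4k^2} \Bigr) \le \frac14.
\]
By Markov's inequality, $|P| > 4pn$ also has probability at most $1/4$.
Hence some $P$ with $|P| \le 4pn$ resolves at least half of all embeddings.

Suppose $P$ resolves $\varphi$, and $\varphi'$ is an embedding that agrees with $\varphi$ on $P$.
If $\varphi(y) \ne \varphi'(y)$ for some $y \in F$, choose $X_0 \subseteq P$ such that $X := \varphi(X_0)$ distinguishes $(\varphi(y),\varphi'(y))$.
Then $X \cup \{\varphi(y)\}$ is an edge and $X \cup \{\varphi'(y)\}$ is not.
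This is impossible, as both sets induce structures isomorphic to $R[X_0 \cup \{y\}]$.
So $\varphi' = \varphi$.
Therefore there are at most $2n^{4pn}$ embeddings, and~\eqref{eq:lower} gives
\[
t \le 1 + 4n^{1-1/(2k)} \log_2 n.
\]
Since $t$ grows linearly with $n$, this fails for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Clearly~(\ref{it:trans}) implies~(\ref{it:minor}).

Assume~(\ref{it:minor}).
For Steiner systems, (\ref{it:mono}) follows from Lemma~\ref{lma:bcp}.
Let $H$ be $3$-uniform, and merge the two variables indexed by a pair $I$ into a new variable $y$.
The quadratic monomials of the resulting polynomial are the $yx_z$ with $I \cup \{z\} \in H$.
So all pairs lie in the same number $\lambda$ of edges.
If $\lambda = 0$, then $H$ is empty, and if $\lambda = 1$, then Lemma~\ref{lma:bcp} applies.
If $\lambda \ge 2$, then $y$ is the only variable that occurs in every quadratic monomial.
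Thus a permutation of variables that carries one identification minor to another matches their merged variables.
Setting $y = 0$ leaves $f_{H-I}$.
Hence all $H - I$ are isomorphic.

Assume~(\ref{it:mono}).
If $H$ is $3$-uniform, then by Theorem~\ref{thm:general} it is empty, complete, or $2$-set-transitive, and~(\ref{it:trans}) holds in each case.
Let $H$ be a Steiner system.
Let $H^*$ be the hypergraph of all $3$-sets that are contained in an edge of $H$.
Then $\Aut H^* = \Aut H$, since the edge of $H$ through a pair is the union of the edges of $H^*$ through that pair.
We claim that for each pair $I$ and each $3$-set $X$ disjoint from $I$,
\begin{equation}\label{eq:collinear}
\begin{aligned}
&\text{$X \in H^*$ if and only if either $X$ lies in an edge of $H - I$,}\\
&\text{or no pair in $X$ lies in an edge of $H - I$.}
\end{aligned}
\end{equation}
The forward implication is clear.
For the converse, suppose the edges through the three pairs in $X$ all meet $I$.
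Two of them contain the same point of $I$ and also share a point of $X$.
So they coincide and contain $X$.
This proves~\eqref{eq:collinear}.
Hence $H^*$ is $(-2)$-monomorphic, and~(\ref{it:trans}) follows from the $3$-uniform case.
\end{proof}

The last proof uses the group $\AGammaL_1(32)$, a well-known exception in the theory of set-transitive groups~\cite{LW65}, and the following list.

\begin{thm}[{see~\cite{RD05}}]\label{thm:degree32}
Up to conjugacy, the primitive permutation groups of degree $32$ are $\mathrm{AGL}_1(32)$, $\AGammaL_1(32)$, $\mathrm{AGL}_5(2)$, $\mathrm{PSL}_2(31)$, $\mathrm{PGL}_2(31)$, and the alternating and symmetric groups.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\Gamma := \AGammaL_1(32)$ act on $\F_{32}$.
Its order is $32 \cdot 31 \cdot 5 = 4960 = \binom{32}{3}$.
Its elements of order $2$, $5$, and $31$ have $0$, $2$, and $1$ fixed points, respectively.
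So none of them stabilizes a $3$-set, and
\begin{equation}\label{eq:regular}
\text{$\Gamma$ acts regularly on the $3$-subsets of $\F_{32}$.}
\end{equation}
Let $X$ be a $4$-set whose elements have nonzero sum.
By~\eqref{eq:regular} the stabilizer of $X$ acts freely on the four $3$-subsets of $X$.
So it is a $2$-group and consists of translations.
A $4$-set that is invariant under a nontrivial translation has sum zero.
Hence the stabilizer is trivial.

Let $H^+$ be the hypergraph whose edges are the $4960$ images of $X$ under $\Gamma$, and let $H := H^+ - \{0\}$.
By~\eqref{eq:regular} every $3$-set lies in $4$ edges of $H^+$.
So every pair lies in $60$ edges of $H^+$, and $H$ is a $2$-$(31,4,56)$ design.
For each pair $I$ of nonzero elements we have $H - I = H^+ - (I \cup \{0\})$.
By~\eqref{eq:regular} $H$ is $(-2)$-monomorphic.

A $3$-set $Y$ of nonzero elements lies in only $3$ edges of $H$ if and only if $Y \cup \{0\} \in H^+$.
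Thus every automorphism of $H$ extends to an automorphism of $H^+$ that fixes $0$.
The group $\Aut H^+$ contains $\Gamma$ and is therefore primitive.
It is not $\mathrm{PSL}_2(31)$ or $\mathrm{PGL}_2(31)$, since these have dihedral Sylow $2$-subgroups, whereas $\Gamma$ contains an elementary abelian group of order $32$.
It is not $\mathrm{AGL}_5(2)$, whose orbits on $4$-sets have sizes $1240$ and $34720$.
It is not alternating or symmetric, since these groups are transitive on $4$-sets.
By Theorem~\ref{thm:degree32} we get $\Aut H^+ = \Gamma$.
Hence $|\Aut H| = 155 < \binom{31}{2}$, and $H$ is not $2$-set-transitive.
\end{proof}

\end{document}
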